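# Which branched covers have the Birman–Hilden property?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fully ramified finite covers of surfaces have the Birman–Hilden property, and Margalit and Winarski asked which branched covers have it in general. We prove a converse to the first statement: a cover of degree $d$ with the property is fully ramified over all but a bounded number of branch points, the bound depending only on $d$. We also prove a new sufficient condition that goes beyond full ramification. It yields a complete answer for every cover with a simple branch point, and for all covers of degree 3. Over non-compact surfaces, of finite or infinite type, we show that in each degree the property is characterized by finitely many forbidden subcovers. Finally, we show that Winarski's weak curve lifting property is not sufficient.

## 1. Introduction

Surfaces are oriented and homeomorphisms preserve orientation. Unless stated otherwise, $p:S\to X$ is a branched cover of finite degree $d$ between connected surfaces without boundary, and $\pi_1(S)$ is non-abelian. Surfaces of infinite type are allowed. Let $B\subset X$ be the branch locus.

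Let $L(p)\le \mathrm{Mod}(X,B)$ be the group of liftable mapping classes. Let $K(p)\trianglelefteq L(p)$ consist of the classes that have a lift isotopic to the identity of $S$, where no points of $S$ are marked. The cover has the **Birman–Hilden property** (BH) if $K(p)=1$. Equivalently, isotopic fiber-preserving homeomorphisms of $S$ are isotopic through fiber-preserving homeomorphisms [MW, Proposition 3.1].

Call a branch point **partial** if it has an unramified preimage, and **simple** if its local monodromy is a transposition. The cover is **fully ramified** if it has no partial branch point.

### Previous results

Regular covers have BH by Birman–Hilden [BiH] and Maclachlan–Harvey [MH]. Unbranched covers have it by Aramayona–Leininger–Souto [ALS]. The best general sufficient condition is due to Winarski [W]: fully ramified covers have BH. Colin, Hidalgo, Jiménez Rolland, Morales and Quispe [C+] extended this to surfaces of infinite type. Full ramification is not necessary, as an example derived from [ALS] shows; see [W].

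The best general necessary condition is Winarski's **weak curve lifting property** (WCL): the preimage of every essential simple closed curve in $X\setminus B$ has an essential component in $S$. Extending Berstein–Edmonds [BE], she used it to show that BH fails when $d\ge3$, $|B|\ge2$ and all branch points are simple.

Margalit and Winarski [MW] ask which branched covers have BH.

### New results

The first theorem is a converse to Winarski's.

**Theorem A.** *Let $G\le S_d$ be the monodromy group of $p$. Let $C$ be a conjugacy class of $G$ whose elements have order $m>1$ and fix a point. If more than $(d+1)m|C|$ branch points have local monodromy in $C$, then $p$ does not have BH.*

*In particular, a cover with BH has at most $(d+1)|G|^2$ partial branch points. If each ramification type occurring in $p$ occurs more than $(d+1)|G|^2$ times, then $p$ has BH if and only if it is fully ramified.*

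For the sufficient condition, fix $t\in B$. A **spoke** is an embedded arc from $t$ to another branch point, with interior disjoint from $B$. A spoke has $d$ lifts. Call a lift **active** if it starts at a ramified point.

**Theorem B.** *Suppose that some $t\in B$ satisfies:*

$(*)$ *for every spoke, each active lift has the same terminal point as some other active lift.*

*Then $p$ has BH. In particular, $p$ has BH if $t$ has exactly $u$ unramified preimages and $p$ has local degree at least $u+2$ at every point over $B\setminus\{t\}$.*

The second assertion follows from the first because exactly $u$ lifts of each spoke are inactive. The case $u=0$ is Winarski's theorem, which thus gets a new proof. Another case is that *every cover with a single branch point has BH*.

When $t$ is simple, condition $(*)$ is also necessary.

**Theorem C.** *Suppose that $p$ has a simple branch point $t$, and that $X\setminus B$ is not a thrice-punctured sphere. The following are equivalent.*

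1. *$p$ has BH.*
2. *$p$ has WCL.*
3. *There is a factorization $p=r\circ q$ into branched covers, with $\deg r\ge1$, such that $r$ is unramified over $t$ and every point of $r^{-1}(B\setminus\{t\})$ has exactly one $q$-preimage.*

*If the monodromy is primitive, (3) says that every branch point other than $t$ has a single preimage. Moreover, an arbitrary cover of degree 3 has BH if and only if it has at most one simple branch point.*

Next, over non-compact surfaces the problem has a finite answer in every degree. A **piece** is a finite branched cover $q:\Sigma\to Z$, where $Z$ is compact and connected with non-empty boundary, and $\Sigma$ may be disconnected. We say that $p$ **contains** $q$ if $q$ is isomorphic to the restriction of $p$ over a subsurface $Z\subset X$ such that $\partial Z\cap B=\emptyset$ and $Z\setminus B\to X\setminus B$ is $\pi_1$-injective.

**Theorem D.** *For every $d$ there is a finite set $\mathcal F_d$ of pieces such that a degree $d$ cover of a non-compact surface has BH if and only if it contains no member of $\mathcal F_d$.*

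*For fixed $d$, when $X$ is non-compact and $X\setminus B$ has finite type, BH can be decided in linear time from the monodromy of a standard generating set.*

This applies to every base of infinite type, and also to the plane, which is the case of liftable braids. The last theorem shows that the known obstruction is incomplete, and that the obstructions must grow with the degree.

**Theorem E.**

1. *There are degree 4 covers of closed surfaces that have WCL but not BH. This degree is minimal.*
2. *For every $n\ge3$ there is a cover of degree $2^n$ of the once-punctured torus, with $n$ branch points, all partial, that does not have BH but acquires it when any one branch point and its fiber are deleted.*

Thus $\mathcal F_{2^n}$ has a member with $n$ branch points, and any bound on the number of partial branch points must grow at least logarithmically in $d$.

**Scope.** Theorems A, B and C hold for closed and non-compact surfaces alike. The proof of Theorem D does not compute $\mathcal F_d$, and we do not know whether that theorem holds for closed surfaces. Section 7 explains why we assume finite degree.

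## 2. Bad pairs and the proof of Theorem D

Curves are simple and closed. A curve is essential if it bounds neither a disc nor a once-punctured disc. We write $i_Y$ for geometric intersection number in $Y$, summed over pairs of components in the case of multicurves. Standard facts about Dehn twists and point-pushing are in [FM].

A **bad pair** for a cover, or for a piece, is a pair of curves $a,c\subset X\setminus B$ with
$$i_{X\setminus B}(a,c)>0,\qquad i_S\big(p^{-1}(a),p^{-1}(c)\big)=0.$$
We often use that an intersection number stays zero when the surface is enlarged or when we take preimages under an unbranched cover.

The following is a variant of Winarski's isotopy projection criterion [W].

**Lemma 2.1.** *The cover $p$ has BH if and only if it has no bad pair. If $X\setminus B$ has finite type, then $K(p)$ is torsion-free.*

*Proof.* In finite type, a torsion class is represented by a homeomorphism of finite order, and all its lifts have finite order. Since $\chi(S)<0$, a finite-order homeomorphism of $S$ isotopic to the identity is the identity. This proves the second statement.

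Let $a,c$ be a bad pair and put $m=d!$. The twist power $T_a^m$ lifts to a product of powers of twists about the components of $p^{-1}(a)$, and similarly for $T_c^m$. These lifts commute up to isotopy, while $T_a^m$ and $T_c^m$ do not. Hence $1\ne[T_a^m,T_c^m]\in K(p)$.

Conversely, let $1\ne f\in K(p)$. Then $f$ moves the isotopy class of some essential curve $a$. In finite type this holds because $f$ has infinite order. In infinite type it is the Alexander method [HMV]: a mapping class fixing every curve is trivial.

Choose a curve $c$ with $i(c,a)>0$ and $i(c,f(a))=0$. Since $p^{-1}(a)$ and $p^{-1}(f(a))$ are isotopic in $S$, the pair $a,c$ is bad. ∎

**Lemma 2.2.**

1. *A cover or piece that contains a piece with a bad pair has a bad pair.*
2. *If $X$ is non-compact and $p$ has a bad pair, then $p$ contains a piece with a bad pair. Its base may be chosen to contain any given compact set.*

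*Proof.* Part (1) holds because a $\pi_1$-injective inclusion of surfaces preserves intersection numbers.

For (2), let $a,c$ be bad. Each component of $p^{-1}(a)$ can be isotoped off each component of $p^{-1}(c)$. The tracks of these finitely many isotopies project into a compact subset of $X$. Enclose this subset, the two curves and the given compact set in a compact connected subsurface whose boundary misses $B$. Then add all its relatively compact complementary components.

The resulting subsurface $Z$ has non-empty boundary and no complementary disc. So $Z\setminus B\to X\setminus B$ is $\pi_1$-injective, and $a,c$ is a bad pair over $Z$. ∎

**Proof of Theorem D.** Consider the finite alphabet
$$\mathcal A_d=(S_d\times S_d)\ \sqcup\ S_d\ \sqcup\ (S_d\setminus\{1\}).$$
Its three kinds of letters specify, by their monodromy, a cover of a one-holed torus, a cover of an annulus, and a cover of a disc with one branch point.

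Given a word $w$, attach the corresponding surfaces in order to a central disc by boundary connected sum. Extend the cover trivially over that disc. This gives a piece $q_w$. By the classification of surfaces, every piece of degree $d$ arises in this way. If $v$ is a subsequence of $w$, then $q_w$ contains $q_v$.

Call $w$ bad if $q_w$ has a bad pair. By Lemma 2.2(1), a word with a bad subsequence is bad. Higman's lemma [Hi] says that every set of words in a finite alphabet has only finitely many minimal elements for the subsequence order. Let $v_1,\dots,v_s$ be the minimal bad words, and put
$$\mathcal F_d=\{q_{v_1},\dots,q_{v_s}\}.$$
Lemmas 2.1 and 2.2 give the first assertion.

If $X$ is non-compact and $X\setminus B$ has finite type, then $p$ is the interior of $q_w$, where $w$ lists the monodromy of a standard generating set. So $p$ has BH exactly when no $v_j$ is a subsequence of $w$. This can be tested in linear time. ∎

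## 3. Proof of Theorem A

We will arrange that each sheet of the cover fails to see one of $d$ Dehn twists. Their iterated commutator then lifts trivially, as in the usual construction of Brunnian braids.

**Lemma 3.1.** *Let $r:Y\to W$ be an unbranched cover between any two connected surfaces. Let $x,b_1,\dots,b_n\in W$ be distinct, and choose $y_j\in r^{-1}(b_j)$ and $x_j\in r^{-1}(x)$. Then there is a closed disc $D$, containing $x$ and all $b_j$ in its interior, such that $x_j$ and $y_j$ lie in the same component of $r^{-1}(D)$ for each $j$.*

*Given disjoint closed discs around the $b_j$ that miss $x$, we may also require that they lie in the interior of $D$.*

*Proof.* Fix $x$ and the $x_j$. The space of tuples $(y_1,\dots,y_n)$ whose images are distinct from each other and from $x$ is connected. A path in this space projects to a motion of the $b_j$, which extends to an ambient isotopy of $W$ fixing $x$. The lifted isotopy fixes $r^{-1}(x)$ and moves the $y_j$ along the given path.

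So the conclusion for one tuple implies it for all tuples. It clearly holds when each $y_j$ is close to $x_j$. For the last statement, expand small discs around the $b_j$ by an isotopy. ∎

**Proof of Theorem A.** Note that $d\ge3$, since a non-trivial permutation has a fixed point.

*Step 1: discs with trivial boundary monodromy.* This step uses the pigeonhole argument familiar from the Conway–Parker theorem [FV].

Join $(d+1)m|C|+1$ of the given branch points to a base point by arcs that are otherwise disjoint and miss $B$. At least $(d+1)m+1$ of the associated loops have the same monodromy $\sigma\in C$. Let $\Delta$ be a thin disc neighborhood of $(d+1)m+1$ such arcs. The monodromy of a loop in $\Delta\setminus B$ is $\sigma$ raised to its total winding number about the branch points.

Choose disjoint discs $D_0,\dots,D_d$ inside $\Delta$, each containing exactly $m$ branch points. One branch point $b_\infty\in\Delta$ is left over. The cover is trivial over each $\partial D_j$. Since $\sigma$ has a fixed point, some component $E_j$ of $p^{-1}(D_j)$ maps homeomorphically to $D_j$.

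*Step 2: placing the $E_j$ in different sheets.* Let $W$ be $X$ with the branch points outside $\bigcup D_j$ removed. Restrict $p$ over $W$, and replace the part over each $D_j$ by the trivial cover. This gives an unbranched cover of $W$. It is connected: the monodromy outside $\Delta$ is unchanged, and $\sigma$ is still the monodromy of a loop around $b_\infty$.

Apply Lemma 3.1 to this cover. We get a disc $D\subset W$ containing $D_0,\dots,D_d$ with the following property. If $P=D\setminus\bigcup\operatorname{int}D_j$, then
$$p^{-1}(P)=P_1\sqcup\dots\sqcup P_d,$$
each $P_j$ maps homeomorphically to $P$, and $\partial E_j\subset\partial P_j$ for $1\le j\le d$.

*Step 3: an element of the kernel.* Join $\partial D_0$ to $\partial D_1,\dots,\partial D_d$ by disjoint arcs in $P$. Let $c_j\subset P$ bound a regular neighborhood of the union of $D_0$, the $j$-th arc and $D_j$. Put
$$f=[\,\cdots[[T_{c_1},T_{c_2}],T_{c_3}],\dots,T_{c_d}].$$

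This has a lift that acts as a copy of $f$ on each $P_j$ and as the identity elsewhere. In $P_j\cup E_j$, the copy of $c_j$ is parallel to the boundary circle over $\partial D_0$. Its twist is therefore central in the mapping class group of $P_j\cup E_j$ relative to the boundary, and the iterated commutator is trivial in that group. The $d$ subsurfaces $P_j\cup E_j$ are disjoint, so $f\in K(p)$.

To see that $f\ne1$, keep $b_\infty$ and one branch point $b_j$ in each $D_j$, and forget the other marked points. Then $T_{c_j}$ becomes the push of $b_0$ around $b_j$. These $d$ loops freely generate $\pi_1(D\setminus\{b_1,\dots,b_d\},b_0)$. Since $b_\infty\notin D$, that group injects into the centerless group
$$\pi_1(X\setminus\{b_1,\dots,b_d,b_\infty\},b_0).$$
So $f$ acts on the latter as conjugation by a non-trivial element, and $f\neq1$.

The remaining assertions follow by summing $(d+1)m|C|$ over the conjugacy classes $C$. ∎

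## 4. Proof of Theorem B

Suppose that $t$ satisfies $(*)$ and that $p$ has a bad pair. We derive a contradiction.

The main idea is that, as $t$ is pushed along a path, the directions ahead of it determine nested intervals on the circle at infinity of $S$. A ramified point over $t$ produces at least two disjoint families of such intervals, which a single Möbius transformation cannot do. This use of the circle at infinity is in the spirit of the Nielsen–Thurston orderings [SW].

### 4.1 Reduction to closed surfaces

Suppose $X$ is non-compact. By Lemma 2.2, we may replace it by the interior of a compact subsurface that contains $t$ and whose preimage is connected with non-abelian fundamental group. Condition $(*)$ is inherited.

Now $S$ has finitely many punctures, say $N\ge1$. By residual finiteness, there is a finite regular unbranched cover $S'\to S$ in whose deck group the loop around each puncture has order $m_j>N$. Fill in the punctures of $S'$ and $X$. We get a cover $\bar S'\to\bar X$ of closed surfaces, branched over $B$ and the filled punctures, with
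$$\chi(\bar S')=\deg(S'/S)\Big(\chi(S)+\sum_j 1/m_j\Big)<0.$$
The bad pair remains bad.

Condition $(*)$ persists for spokes ending in $B$, because $S'\to S$ is unbranched. For a spoke ending at a filled puncture, the terminal point of an active lift has non-trivial stabilizer in the deck group of $S'\to S$. That stabilizer carries the lift to a different active lift with the same terminal point. So $(*)$ holds for the new cover.

From now on $X$ and $S$ are closed, and $S$ has genus at least 2.

### 4.2 Reduction to a point-push

Put $V=B\setminus\{t\}$ and $X'=X\setminus V$.

If $X$ is a sphere and $|B|\le3$, there are no essential curves and hence no bad pair. If $X$ is a torus and $B=\{t\}$, two intersecting curves can be represented by straight lines. All their intersections then have the same sign, so their preimages have non-zero algebraic intersection, and again there is no bad pair. Hence $\chi(X')<0$.

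Let $\Pi\cong\pi_1(X',t)$ be the subgroup of $\mathrm{Mod}(X,B)$ consisting of pushes of $t$.

**Lemma 4.1.** $K(p)\cap\Pi\ne1$.

*Proof.* By Lemma 2.1, after taking a power we have $1\ne f\in K(p)$ fixing $B$ pointwise. For $h\in\Pi\cap L(p)$, the commutator $[f,h]$ lies in $K(p)\cap\Pi$.

Suppose all these commutators are trivial. The group $L(p)$ has finite index, so $f_*$ fixes a finite-index subgroup of $\pi_1(X',t)$ pointwise. Roots are unique in this group, so $f_*$ is the identity. Then $f=1$, a contradiction. ∎

Fix $1\ne w\in\pi_1(X',t)$ whose push lies in $K(p)$.

### 4.3 The case $B=\{t\}$

Choose a hyperbolic metric on $X$ in which $w$ is a closed geodesic through $t$. This can be arranged by pulling back any hyperbolic metric by a suitable diffeomorphism isotopic to the identity.

The graph of $w:S^1\to X$ is an embedded closed geodesic $c\subset X\times S^1$, and $(X\times S^1,c)$ is the mapping torus of the push. The push has a lift isotopic to the identity. The mapping torus $M$ of that lift is homeomorphic to $S\times S^1$, and it is a finite cover of $X\times S^1$ branched along $c$.

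We use two standard facts.

- A finite cover of a closed non-positively curved manifold, branched along an embedded totally geodesic submanifold of codimension two, is locally CAT(0) in the pulled-back length metric [G, §4.4], [CD].
- If a closed locally CAT(0) manifold has a fundamental group with non-trivial center, then its universal cover splits isometrically as $Y\times\mathbb R$ [BrH, II.5.12, II.6.15, II.6.16].

So $\widetilde M=Y\times\mathbb R$. The points of cone angle greater than $2\pi$ form a non-empty, locally finite union of lines. This set is invariant under isometries, so these lines are $\mathbb R$-fibers. One of them projects to a lift $\tilde c\subset\mathbb H^2\times\mathbb R$ of $c$.

The non-singular fibers project to geodesics of $\mathbb H^2\times\mathbb R$, each at bounded distance from $\tilde c$, and these geodesics cover a non-empty open set. But $\tilde c$ projects onto a geodesic $\ell\subset\mathbb H^2$. Every geodesic at bounded distance from $\tilde c$ therefore lies in the plane $\ell\times\mathbb R$. This is a contradiction.

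### 4.4 Trees associated to spokes

From now on $V\ne\emptyset$. Give $S$ a hyperbolic metric, so that $\widetilde S=\mathbb H^2$. Fix a point $\tilde t\in p^{-1}(t)$ of local degree $k\ge2$, and a lift $o\in\widetilde S$ of $\tilde t$.

For a spoke $\alpha$, let $\Gamma_\alpha\subset S$ be the graph whose edges are the active lifts of $\alpha$. By $(*)$, every vertex has valence at least 2. Let $\widetilde\Gamma_\alpha$ be its preimage in $\widetilde S$, and let $\mathcal T_\alpha$ be the component containing $o$.

Call two spokes $\alpha,\beta$ **compatible** if their interiors are disjoint and $\alpha\cup\beta$ is either an embedded arc or a simple closed curve that is non-trivial in $\pi_1(X)$.

**Lemma 4.2.** *If $\alpha$ and $\beta$ are compatible, then $\mathcal T_\alpha$ and $\mathcal T_\beta$ are trees, and $\mathcal T_\alpha\cap\mathcal T_\beta=\{o\}$.*

*Proof.* Otherwise $\Gamma=\widetilde\Gamma_\alpha\cup\widetilde\Gamma_\beta$ contains an embedded cycle that switches between $\alpha$-edges and $\beta$-edges at most twice. This cycle bounds a disc $\Delta\subset\widetilde S$.

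*Suppose $X$ has positive genus.* Lift $p$ to an open map $\tilde p:\widetilde S\to\widetilde X\cong\mathbb R^2$. The components of the preimage of $\alpha\cup\beta$ in $\widetilde X$ are arcs or lines. So $\tilde p(\partial\Delta)$ lies in a compact arc $e$. Then $\tilde p(\Delta)\setminus e$ is non-empty, bounded, open and closed in the connected unbounded set $\mathbb R^2\setminus e$. This is impossible.

*Suppose $X$ is a sphere.* Then $\alpha\cup\beta$ is an arc and $|V|\ge3$. Call the vertices of $\Gamma$ over $t$ the *$t$-vertices*. At such a vertex there are at least four edges, alternating between the two types. At any other vertex there are at least two edges, all of one type.

A *face* is a component of $\Delta\setminus\Gamma$. We claim that every face has at least four corners at $t$-vertices.

Each such corner lies over the left or the right side of the arc $\alpha\cup\beta$. Along a boundary walk of the face, these corners switch alternately from $\alpha$ to $\beta$ and from $\beta$ to $\alpha$. They are therefore alternately left and right. Every edge has a $t$-vertex as an endpoint, so the face has equally many left and right corners, and at least one of each.

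Choose a spoke $\gamma$ that meets $\alpha\cup\beta$ only at $t$ and leaves on the left side. Exactly one active lift of $\gamma$ issues from each left corner. Apart from its initial point it misses $\Gamma$, so it stays in the same face. By $(*)$, a second active lift has the same terminal point. This second lift issues from another left corner of that face. So the face has at least two left corners and two right corners, which proves the claim.

Assign angle $\pi/2$ to the corners at $t$-vertices and angle $\pi$ to all other corners. Let $\theta_v$ be the total angle inside $\Delta$ at a vertex $v$, and let $n(\Phi)$ be the number of corners of a face $\Phi$ at $t$-vertices. Euler's formula gives
$$2\pi=\sum_\Phi\Big(2\pi\chi(\Phi)-\frac\pi2\,n(\Phi)\Big)+\sum_{v\in\operatorname{int}\Delta}(2\pi-\theta_v)+\sum_{v\in\partial\Delta}(\pi-\theta_v).$$
Every term of the first two sums is non-positive. A term of the third sum can be positive only where $\partial\Delta$ switches type, and there it is at most $\pi/2$. So the right side is at most $\pi$, a contradiction. ∎

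Let $\alpha$ belong to a compatible pair. Form $k$ rays in $\mathcal T_\alpha$ as follows. Leave $o$ along one of its $k$ edges. On reaching a vertex, leave along the next edge of $\mathcal T_\alpha$ in counterclockwise order. There are no vertices of valence 1, so these rays never backtrack and are embedded.

The same rule permutes the finitely many oriented edges of $\Gamma_\alpha$, so each ray projects to a periodic path in $S$. One period defines a non-trivial deck transformation preserving $\mathcal T_\alpha$, and the ray converges to its attracting fixed point.

Let $E(\alpha)\subset\partial\mathbb H^2$ be the set of limits of the $k$ rays. It depends only on the isotopy class of $\alpha$ relative to $B$. Indeed, such an isotopy lifts to an isotopy of $\widetilde S$ that fixes $o$ and moves points a bounded distance.

**Lemma 4.3.** *Given two or three pairwise compatible spokes, all their rays have distinct limits. The cyclic order of the limits is the cyclic order of the rays at $o$.*

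*Proof.* By Lemma 4.2, the rays are disjoint away from $o$. Their limits therefore occur in the same cyclic order, possibly with repetitions. Consecutive rays belong to different spokes, so it suffices to show that $E(\alpha)\cap E(\beta)=\emptyset$ for compatible $\alpha,\beta$.

The stabilizer in $\pi_1(S)$ of a point of $\partial\mathbb H^2$ is cyclic. A common limit would thus give a non-trivial deck transformation preserving both $\mathcal T_\alpha$ and $\mathcal T_\beta$. It would fix their only common point $o$, which is impossible. ∎

### 4.5 Nested intervals

Choose a triangulation $\tau$ of $X$, not necessarily simplicial, with vertex set $V$, in which every edge that is a loop is non-trivial in $\pi_1(X)$. To build one, start with two triangles on the sphere, or with a one-vertex triangulation in positive genus. Insert each remaining vertex by subdividing a triangle into three.

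The surface $X'$ deformation retracts to the dual graph of $\tau$. So $w$ is freely homotopic to a loop that crosses at least one edge and that, traversed periodically, never leaves a triangle through the side by which it entered. After moving $\tau$ by an isotopy fixing $V$, we may assume that the based loop $w$ has this form.

Regard $w$ as a path $\mathbb R\to X'$ of period 1. Choose an isotopy $h_s$ of $X$, fixing $V$, with
$$h_0=\mathrm{id},\qquad h_s(t)=w(s),\qquad h_{s+1}=h_s\circ h_1 .$$
Then $h_1$ represents an element of $K(p)$.

Let $s_0<s_1<\cdots$ be successive times at which $w$ crosses an edge, with $n$ crossings per period. The point $w(s_j)$ divides its edge into a right half and a left half. Let $\alpha_j$ and $\beta_j$ be their respective images under $h_{s_j}^{-1}$. These are compatible spokes, and
$$\alpha_{j+n}=h_1^{-1}(\alpha_j),\qquad \beta_{j+n}=h_1^{-1}(\beta_j).\tag{1}$$

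By Lemma 4.3, the points of $E(\alpha_j)$ and $E(\beta_j)$ alternate around the circle. Let $U_j$ be the union of the $k$ disjoint closed intervals that run counterclockwise from a point of $E(\alpha_j)$ to the next point of $E(\beta_j)$.

**Claim.** *Each interval of $U_j$ properly contains exactly one interval of $U_{j+1}$.*

For $s_j<s<s_{j+1}$, join $w(s)$ to the three corners of its triangle by straight segments, and apply $h_s^{-1}$. The three resulting spokes are pairwise compatible, because the union of any two is isotopic in $X$ to a side of the triangle. Their isotopy classes relative to $B$ do not depend on $s$.

In counterclockwise order at $t$, these classes are $\alpha_j,\gamma,\beta_j$, where $\gamma$ leads to the corner opposite the side of entry. Since $w$ leaves through a different side, $(\alpha_{j+1},\beta_{j+1})$ is isotopic to $(\alpha_j,\gamma)$ or to $(\gamma,\beta_j)$. By Lemma 4.3, each interval of $U_j$ has exactly one point of $E(\gamma)$ in its interior. The claim follows.

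Let $\varphi$ be a lift of $h_1^{-1}$ that is isotopic to the identity. Choose $N\ge1$ with $\varphi^N(\tilde t)=\tilde t$, and lift $\varphi^N$ to a homeomorphism $F$ of $\widetilde S$ fixing $o$. Since $\varphi^N$ is isotopic to the identity, $F$ agrees on $\partial\mathbb H^2$ with a deck transformation $g$. By (1), $g(U_0)=U_{Nn}$.

By the claim, some positive power of $g$ maps each of the $k$ intervals of $U_0$ properly into itself. This power is non-trivial, hence hyperbolic. Each of the intervals is closed and non-degenerate, so it contains the attracting fixed point. But the intervals are disjoint and $k\ge2$. This contradiction proves Theorem B. ∎

## 5. Proof of Theorem C

Let $\tilde t$ be the ramified point over $t$. Every spoke has exactly two active lifts, and both start at $\tilde t$.

**(1) ⇒ (2).** This is Winarski's observation. If every component over an essential curve $a$ is inessential, then $a$ and any curve crossing it essentially form a bad pair.

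**(3) ⇒ (1).** The map $q$ has local degree 2 at $\tilde t$, so the two active lifts of a spoke have the same image under $q$. The terminal point of that image has one $q$-preimage. So $(*)$ holds, and Theorem B applies.

**(2) ⇒ (3).** We first verify $(*)$. If the two active lifts of a spoke $\alpha$ had different terminal points, then $p^{-1}(\alpha)$ would be a forest. Let $a$ be the boundary of a regular neighborhood of $\alpha$. Every component of $p^{-1}(a)$ would bound a disc. But $a$ is essential because $X\setminus B$ is not a thrice-punctured sphere, and this contradicts (2).

Let $N$ be the normal closure in $G$ of the local monodromy at $t$. The $N$-orbits form a system of blocks for $G$. They define a factorization $p=r\circ q$, in which $r$ is unramified over $t$ because $N$ acts trivially on the set of blocks.

Fix $b\in V=B\setminus\{t\}$, a small disc $D_b$ around $b$, and a base point $x\in\partial D_b$. Let $\sigma$ be the monodromy of $\partial D_b$. We must show that each cycle of $\sigma$ is a union of $N$-orbits.

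Let $P$ be a path from $x$ to $t$ whose interior misses $B\cup D_b$. Let $\lambda_P$ be the loop that follows $P$, circles $t$ and returns, and let $\tau_P$ be its monodromy. The transpositions $\tau_P$ generate $N$. We show that each of them preserves every cycle of $\sigma$ as a set, by induction on the number of double points of a generic $P$.

If $P$ is embedded, it extends across $D_b$ to a spoke. Condition $(*)$ then says that the two points exchanged by $\tau_P$ lie in one cycle of $\sigma$.

Otherwise, let $y$ be the last double point met along $P$. Let $Q$ be the final segment of $P$ from $y$ to $t$, and let $P_1$ be the initial segment up to the first passage through $y$. Push the earlier strand at $y$ along $Q$ and across $t$, obtaining a path $P'$.

Both $P'$ and $P_1Q$ have fewer double points than $P$, and $P$ is homotopic to $\lambda_{P_1Q}^{\pm1}P'$. So $\tau_P$ is the conjugate of $\tau_{P'}$ by $\tau_{P_1Q}$. This completes the induction and proves (3).

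**The final assertions.** In (3) we have $\deg q\ge2$. If the monodromy is primitive, this forces $\deg r=1$.

Now let $d=3$. Every branch point is simple or has a single preimage. With no simple branch point, $p$ is fully ramified and has BH. With exactly one, Theorem B applies with $u=1$.

Suppose there are at least two. Then $X\setminus B$ is not a thrice-punctured sphere, since otherwise $S$ would be a sphere or a plane. The monodromy is primitive, so (3) fails, and hence BH fails. ∎

## 6. Proof of Theorem E

### Part (1)

Let $X$ be closed of positive genus. Take a connected cover of degree 4 with more than 120 branch points, all of whose local monodromies are 3-cycles. For example, take trivial monodromy on the handles and repeat the sequence $(123),(132),(124),(142)$ sufficiently often. There are eight 3-cycles and $5\cdot3\cdot8=120$, so BH fails by Theorem A.

Suppose that every component over an essential curve $a$ bounds a disc in $S$. Then $a$ is null-homotopic in $X$, so it bounds a disc $D$ containing $j\ge2$ branch points.

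Each component of $p^{-1}(X\setminus D)$ contains a loop whose image in $\pi_1(X)$ is non-trivial, so it lies in no disc of $S$. The discs bounded by the components of $p^{-1}(a)$ are therefore exactly the components of $p^{-1}(D)$. But $\chi(p^{-1}(D))=4-2j\le0$, a contradiction. So WCL holds.

A cover of degree at most 3 is fully ramified or has a simple branch point. By Theorem C and Lemma 2.1, WCL implies BH in these degrees.

### Part (2)

Let $X$ be the once-punctured torus, let $B=\{b_1,\dots,b_n\}\subset X$, and put $k=n-1$. A surjection $\pi_1(X)\to\mathbb Z$ defines cyclic covers $Y_j\to X$ of degree $2^j$. They form a tower
$$Y=Y_k\to\dots\to Y_1\to Y_0=X.$$
Write $\pi:Y\to X$ for the composition.

For $1\le j\le k$, let $I_j$ be a fiber of $Y\to Y_j$ lying over $b_j$. Let $I_n$ be a single point of $Y$ over $b_n$. The set $R=\pi^{-1}(B)\setminus\bigcup_j I_j$ has $k2^k$ points. Let $q:S\to Y$ be a double cover branched exactly over $R$, and put $p=\pi\circ q$. Then $p$ has degree $2^n$ and branch locus $B$, and every branch point is partial.

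*The cover $p$ does not have BH.* Identify a fiber of $\pi$ with the deck group $\mathbb Z/2^k$. This group is the disjoint union of $\{0\}$ and the cosets $2^{j-1}+2^j\mathbb Z$ for $1\le j\le k$. By Lemma 3.1, there is therefore a disc $D\supset B$ such that every component of $\pi^{-1}(D)$ contains a point of $\bigcup I_j$.

Let $f$ push $b_n$ inside $D$ along the iterated commutator of standard loops around $b_1,\dots,b_{n-1}$. Then $f\ne1$, but $f$ becomes trivial relative to $\partial D$ when any one of the $n$ points is forgotten. So the lift of $f$ supported in $\pi^{-1}(D)$ is isotopic to the identity relative to $R$. Lifting this isotopy through $q$ shows that $f\in K(p)$.

*Deleting $b_i$ restores BH.* For $1\le j\le k$, define $y_j\in Y_j$ to be the image of $I_j$ if $j\ne i$, and the image of $I_n$ if $j=i$. These $k$ points lie over distinct points of $B$.

Put $W_0=X\setminus B$. Inductively, let $W_j\subset Y_j$ be the preimage of $W_{j-1}$ together with the point $y_j$. We claim that curves with positive intersection number in $W_{j-1}$ have preimages with positive intersection number in $W_j$.

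Let $t_j\in Y_{j-1}\setminus W_{j-1}$ be the image of $y_j$, and let $y_j'$ be its other preimage. The surface $W_j\cup\{y'_j\}$ is non-compact, so it has a double cover branched only at $y'_j$. The composite cover of $W_{j-1}\cup\{t_j\}$ has $t_j$ as its only branch point. By Theorem B it has no bad pair, which proves the claim.

So curves that intersect essentially in $X\setminus B$ have preimages that intersect essentially in $W_k$. By construction,
$$Y\setminus\big(R\cup\pi^{-1}(b_i)\big)\subset W_k,$$
and the preimages also intersect essentially in this smaller surface.

Finally, the restriction of $q$ over $Y\setminus\pi^{-1}(b_i)$ is fully ramified, so it has no bad pair. Hence the restriction of $p$ over $X\setminus\{b_i\}$ has no bad pair, and it has BH by Lemma 2.1. ∎

## 7. A remark on infinite degree

Theorem 1 of [C+] is stated for fully ramified covers of infinite degree as well. In that generality it needs a further hypothesis, even for unbranched covers.

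Let $X$ be closed of genus 2, let $Z\subset X$ be a one-holed torus, and let $S\to X$ be the cover corresponding to $\pi_1(Z)$. Then $S$ is homeomorphic to a once-punctured torus, so $\chi(S)=-1$.

Let $f$ be the Dehn twist about a non-separating curve disjoint from $Z$. It lifts to a homeomorphism of $S$ that is the identity on the compact copy of $Z$. The complement of that copy is a punctured disc, so the lift is isotopic to the identity by the Alexander trick. Since $f$ is non-trivial, this cover does not have BH.

The finite-degree case of [C+] is not affected by this example.
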